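\documentclass[twoside,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\ep{\epsilon}
\def\vp{\varphi}
\def\cM{\overline{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intc}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cte}{{\rm const}\,}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}[section]
\newtheorem*{theoremintro}{Theorem}
\newtheorem*{theoremintroA}{Theorem A}
\newtheorem*{theoremintroB}{Theorem B}
\newtheorem*{theoremintroC}{Theorem C}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the density theorems]{A short proof of the density theorems for complete minimal surfaces in $\R^3$}
\author{Claude}
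\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Alarc\'on, Ferrer and Mart\'{\i}n on approximation by complete and by proper hyperbolic minimal surfaces. It rests on one explicit deformation: a high power of an Ahlfors function, times a fixed vector function, is added to the Weierstrass spinor. Expanding a square gives both the position and the metric of the new surface, and its periods are corrected by solving a linear system.

The existence of a proper minimal surface in $\R^3$ with uncountably many ends follows from the same deformation.

\noindent {\em 2020 Mathematics Subject Classification. Primary 53A10; Secondary 30E10, 53C42.}
\end{abstract}

\maketitle

\section{Introduction}

An open Riemann surface is {\em hyperbolic} when some positive superharmonic function on it is not constant. For a long time this conformal type was expected to be exceptional among complete minimal surfaces. That view changed with the complete minimal disks found by Jorge and Xavier \cite{JX} in a slab and by Nadirashvili \cite{Nad} in a ball, and with the proper hyperbolic disks of Morales \cite{Mor} in $\R^3$ and of Mart\'{\i}n and Morales \cite{MM} in convex domains. Alarc\'on, Ferrer and Mart\'{\i}n \cite{AFM} then showed how abundant hyperbolic examples are. As in their paper, all surfaces below are connected and orientable.

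\begin{theoremintroA}[\bf Density theorem]
Every properly immersed minimal surface in $\R^3$ is a limit, smoothly on compact sets, of properly immersed hyperbolic minimal surfaces of finite topology. The same holds for every minimal surface without boundary, proper or not.
\end{theoremintroA}

They also obtained sharper forms of this result, with approximation in convex domains and uniform approximation up to the boundary. These are Theorems \ref{th:convex}, \ref{th:uniform} and \ref{th:strict} in Section \ref{sec:theorems}. Two existence results follow.

\begin{theoremintroB}
Every convex domain of $\R^3$ contains complete properly immersed minimal surfaces of each finite noncompact topological type.
\end{theoremintroB}

\begin{theoremintroC}
Some bounded planar domain with uncountably many ends admits a complete proper conformal minimal immersion into $\R^3$.
\end{theoremintroC}

Three methods lead to results of this kind. The one in \cite{AFM} uses {\em L\'opez--Ros transformations}. Completeness comes from labyrinths and properness from two further families of deformations, and the periods are closed at each stage by the Implicit Function Theorem.

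The second is {\em Runge--Mergelyan approximation for minimal surfaces}, due to Alarc\'on and L\'opez \cite{AL}. It gives proper surfaces in $\R^3$ with any conformal structure, and hence Theorem A. One first proves approximation theorems for minimal immersions, including a version with a prescribed coordinate. One then divides the boundary into arcs and deforms the surface along attached arcs and on disks between them.

The third is the {\em Riemann--Hilbert method} of Alarc\'on and Forstneri\v c \cite{AF}, developed with Drinovec Drnov\v sek and L\'opez in \cite{ADFL1,ADFL2}; see also \cite[Chapters 6--8]{book} and the recent paper \cite{AF26}. It gives the sharper forms as well, on a fixed bordered surface, and it is the closest to ours. A boundary value problem is solved on small disks adjacent to boundary arcs. The solutions are transferred to the surface by gluing period dominating sprays, which is a nonlinear $\overline\partial$-problem. To gain intrinsic distance, this is combined with the Mergelyan theorem for minimal surfaces and with the technique of exposing boundary points of Forstneri\v c and Wold \cite{FW}.

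Our purpose is to prove the theorems of \cite{AFM} without this machinery. We write the Weierstrass form as a quadratic expression in a holomorphic map $s$ into $\C^2$, and make the substitution
\begin{equation}\label{eq:idea}
s\ \longmapsto\ s+\sqrt{2n}\;u^n\,t
\end{equation}
on the whole surface. Here $u$ is holomorphic with $|u|=1$ on the boundary, $t$ is fixed and $n$ is large. The boundary then winds quickly along circles whose planes and radii are prescribed by $t$. Three facts keep the proof short.
\begin{itemize}
\item Formula \eqref{eq:idea} is global, so the boundary is never subdivided and nothing is glued.
\item The error in the periods is exponentially small in $n$. A scalar factor, found by linear algebra, removes it.
\item Up to a negligible term, the new line element is the old one plus an explicit positive term; see \eqref{eq:metric}. So winding with radius $r$ along the entire boundary increases the intrinsic radius by almost $r$. This replaces both the labyrinths and the exposed points.
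\end{itemize}
Beyond textbook material we use only two classical facts about scalar functions on Riemann surfaces, which are stated in Section \ref{sec:pre}.

Several ingredients are borrowed. On the disk, with $u(z)=z$, the substitution \eqref{eq:idea} and its effect on the position of the surface are due to Alarc\'on and Forstneri\v c \cite[Lemma 3.1]{AF}; variable directions on an arc appear in \cite[Lemma 3.1]{ADFL1}. Replacing $z$ by an inner function is a familiar device on bordered surfaces (see for instance \cite{CF}), and scalar factors are used to control periods in \cite{AFL}. Gaining length by fast spirals goes back to Nash \cite{Nash}. The use of Pythagoras' theorem in Lemma \ref{lem:complete} is Nadirashvili's idea \cite{Nad}, as refined in \cite{MN,ADFL1}. Pushing the boundary tangentially to the level sets of an exhaustion function, as in Lemma \ref{lem:proper}, follows \cite{FG,ADFL2}. Our contribution is the direct global proof of Lemma \ref{lem:twist}, and above all its metric conclusion (L\ref{lem:twist}.d).

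\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm and $\langle x,y\rangle=\sum x_iy_i$, also for complex vectors.

\subsection{Riemann surfaces background}

Let $M'$ be a compact Riemann surface. A {\em bordered domain} $M\subset M'$ is the complement of a finite nonempty family of disjoint closed disks bounded by analytic Jordan curves. Holomorphic objects and minimal immersions on $\cM$ are understood to be defined on a neighborhood of $\cM$. Every open Riemann surface is exhausted by relatively compact domains with analytic boundary, and each of them becomes a bordered domain when disks are glued along its boundary curves.

\begin{theoremintro}[Ahlfors \cite{Ahl}]
For every bordered domain $M$ there is a nonconstant holomorphic function $u$ on $\cM$ with $|u|=1$ on $\partial M$.
\end{theoremintro}

The function extends across $\partial M$ by reflection. By the maximum principle, $|u|<1$ in $M$ and $u$ has a zero. By Hopf's lemma, $du\neq0$ on $\partial M$. The function $1+\re u$ shows that $M$ is hyperbolic.

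\begin{theoremintro}[Runge--Mergelyan; see \cite{Bis} and {\cite[Theorem 10]{Roy}}]
Let $\Gamma\subset M'$ be a finite graph with piecewise smooth edges, and let $P\subset M'-\Gamma$ be a finite set meeting every component of $M'-\Gamma$. Then every continuous function on $\Gamma$ is a uniform limit of meromorphic functions on $M'$ with no poles outside $P$.
\end{theoremintro}

\subsection{Minimal surfaces background}

For $s=(a,b)\in\C^2$ put
$$Q(s)=\big(a^2-b^2,\ {\rm i}(a^2+b^2),\ 2ab\big).$$
Then $\langle Q(s),Q(s)\rangle=0$ and $|Q(s)|=\sqrt2\,|s|^2$, so that
\begin{equation}\label{eq:norm}
|\re(\lambda\,Q(s))|=|\lambda|\,|s|^2,\qquad \lambda\in\C.
\end{equation}
For $\xi\in\C^3$ we have
\begin{equation}\label{eq:quadratic}
\langle\xi,Q(a,b)\rangle=(\xi_1+{\rm i}\xi_2)\,a^2+2\xi_3\,ab-(\xi_1-{\rm i}\xi_2)\,b^2 .
\end{equation}

A map $X:\cM\to\R^3$ is a conformal minimal immersion if and only if
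$$dX=\re\Phi,\qquad \Phi=Q(s)\,\theta,$$
where $s:\cM\to\C^2$ and the $1$-form $\theta$ are holomorphic and nowhere zero. This is the Weierstrass representation, with the Gauss map written as a quotient $g=b/a$ of holomorphic functions without common zeros. By \eqref{eq:norm}, the induced line element is $ds_X=|s|^2|\theta|$. We fix $p_0\in M$ and define the {\em intrinsic radius}
$$\ell(X)=\dist_X(p_0,\partial M),$$
where $\dist_X$ is the distance in $(\cM,ds_X)$.

\begin{remark}\label{re:flat}
Every $X$ is a $C^1$ limit on $\cM$ of conformal minimal immersions with nonconstant Gauss map. Indeed, if $g$ is constant, then after a rotation $\Phi=Q(1,0)\,dF$ with $F=X_1-{\rm i}X_2$. Integrate the exact forms $Q(1,\delta F)\,dF$ and let $\delta\to0$.
\end{remark}

\begin{remark}\label{re:cauchy}
Let $B$ and $K$ be compact subsets of $M$ with $B\subset\intc K$. By the interior gradient estimate, every harmonic map $Y$ that is uniformly close enough to $X$ on $K$ satisfies $ds_Y\geq\frac12\,ds_X$ on $B$.
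\end{remark}

\subsection{Background on convex geometry}

Let $D\subset\R^3$ be a convex domain. By the maximum principle, a harmonic map of an open Riemann surface into $\overline D$ either takes values in $D$ or has its image in a supporting plane.

\begin{definition}
A function $\rho\in C^1(D)$ and a continuous function $r:D\to(0,\infty)$ form an admissible pair if:
\begin{enumerate}[\rm (P1)]
\item the set $\{\rho\leq\lambda\}$ is compact for every $\lambda<\sup_D\rho$;
\item $\rho(y)\geq\rho(x)+\langle\nabla\rho(x),y-x\rangle+|y-x|^2$ for all $x,y\in D$;
\item $x+v\in D$ whenever $x\in D$, $|v|\leq r(x)$ and $\langle\nabla\rho(x),v\rangle=0$.
\end{enumerate}
\end{definition}

By (P2), $\rho$ does not attain its supremum. The basic example is $D=\R^3$, with $\rho(x)=|x|^2$ and $r$ constant.

\begin{claim}\label{cl:general}
Let $L,S\subset D$ be disjoint nonempty compact sets, with $L$ convex. Then $D$ has an admissible pair with $\min_S\rho>\max_L\rho+1$.
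\end{claim}

\begin{proof}
Exhaust $D$ by compact convex sets with $L_1=L$ and $L_j\subset\intc L_{j+1}$, and put
$$\rho(x)=|x|^2+\sum_{j\geq1}a_j\dist(x,L_j)^2,\qquad r(x)=\tfrac12\min\{1,\dist(x,\R^3-D)\},$$
with $a_j>0$. The sum is locally finite in $D$ and its terms are convex and $C^1$, which gives (P2). If the $j$-th term exceeds $j$ outside $L_{j+1}$, then (P1) holds. Property (P3) is clear. The sum vanishes on $L$, so a large $a_1$ gives the required inequality.
\end{proof}

As in \cite{AFM}, a bounded convex domain with $C^2$ boundary is called {\em strictly convex} if the principal curvatures of its boundary are positive.

\begin{claim}\label{cl:strict}
A strictly convex domain $D$ has an admissible pair such that $\rho\to0$ at $\partial D$ and $r^2=-\rho/(2\Lambda)$, for a constant $\Lambda\geq1$.
\end{claim}

\begin{proof}
Assume $0\in D$ and let $G$ be the Minkowski functional of $D$. The function $G^2$ is $C^1$ on $\R^3$. Off the origin, its Hessian $2\,dG\otimes dG+2G\operatorname{Hess}G$ is continuous, homogeneous of degree zero and positive definite. So a large multiple $\rho$ of $G^2-1$ satisfies, for some $\Lambda\geq1$,
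$$|v|^2\leq\rho(x+v)-\rho(x)-\langle\nabla\rho(x),v\rangle\leq\Lambda|v|^2,\qquad x,v\in\R^3 .$$
Properties (P1) and (P2) follow. For $x$ and $v$ as in (P3) we get $\rho(x+v)\leq\rho(x)/2<0$.
\end{proof}

\section{A twisting Lemma}\label{sec:twist}

The following lemma provides the only deformation that we need.

\begin{lemma}\label{lem:twist}
Let $M$ be a bordered domain and $X:\cM\to\R^3$ a conformal minimal immersion. Let $\xi:\cM\to\R^3$ and $r:\cM\to(0,\infty)$ be continuous. Then, for every compact set $K\subset M$ and every $\ep>0$, there is a conformal minimal immersion $Y:\cM\to\R^3$ such that:
\begin{enumerate}[\rm (L1.a)]
\item $|Y-X|<\ep$ on $K$;
\item $|Y-X|<r+\ep$ on $\cM$, and $|Y-X|>r-\ep$ on $\partial M$;
\item $|\langle\xi,Y-X\rangle|<\ep$ on $\cM$;
\item $\ell(Y)>\ell(X)+\min r-\ep$.
\end{enumerate}
\end{lemma}

By Remark \ref{re:flat} we may assume that the Gauss map of $X$ is not constant. Let $\Phi=Q(s)\theta$ be the Weierstrass form of $X$, and let $u$ be given by Ahlfors' theorem. We begin with two claims.

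\begin{claim}\label{cl:t}
There is a pair $t=(t_1,t_2)$ of meromorphic functions on $\cM$, with poles only at zeros of $u$, such that
$$V=Q(t)\,\frac{u\,\theta}{du}\qquad\text{and}\qquad\sigma=|t|^2\left|\frac{u\,\theta}{du}\right|$$
satisfy on $\partial M$ the inequalities
\begin{equation}\label{eq:t}
|\sigma-r|<\ep/2,\qquad|\langle\xi,V\rangle|<\ep/2 .
\end{equation}
\end{claim}

\begin{proof}
Approximate $\xi$ on the curves $\partial M$ by a smooth map $\zeta:\partial M\to\R^3$ that misses the $x_3$-axis. The map $\tau=(|\zeta|-\zeta_3,\ \zeta_1+{\rm i}\zeta_2)$ has no zeros, and $\langle\zeta,Q(\tau)\rangle=0$ by \eqref{eq:quadratic}. Multiplying $\tau$ by a positive function, we get a continuous $t:\partial M\to\C^2$ with
$$\sigma=r,\qquad|\langle\xi,V\rangle|=|\langle\xi-\zeta,V\rangle|\leq\sqrt2\,r\,|\xi-\zeta|<\ep/2 .$$
Now approximate $t$ by the Runge--Mergelyan theorem, where $P$ consists of a zero of $u$ in $M$ and one point in each disk of $M'-\cM$.
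\end{proof}

Choose piecewise smooth simple loops $\gamma_1,\dots,\gamma_m$ in $M$, meeting only at $p_0$, whose union $\Gamma$ is a deformation retract of $\cM$. Every component of $M'-\Gamma$ then contains a disk of $M'-\cM$. (If $M$ is a disk, then $m=0$, $\Gamma=\{p_0\}$, and $h_n=1$ below.)

\begin{claim}\label{cl:periods}
The linear map $\mathcal P(h)=\big(\int_{\gamma_j}h\,\Phi\big)_{j=1,\dots,m}$ sends the space of holomorphic functions on $\cM$ onto $(\C^3)^m$.
\end{claim}

\begin{proof}
Otherwise there are $w_1,\dots,w_m\in\C^3$, not all zero, with $\sum_j\int_{\gamma_j}h\,\langle w_j,\Phi\rangle=0$ for every holomorphic $h$. By the Runge--Mergelyan theorem this holds for every continuous $h$ on $\Gamma$. Hence $\langle w_j,Q(s)\rangle$ vanishes on $\gamma_j$, and so everywhere. When $w_j\neq0$, this is a nontrivial equation for the Gauss map $b/a$, by \eqref{eq:quadratic}. The Gauss map would therefore be constant.
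\end{proof}

\subsection{Proof of Lemma \ref{lem:twist}}

For $0<c<1$ consider
$$A=\{p\in\cM\;:\;|u(p)|\geq c\},\qquad M_c=\{p\in\cM\;:\;|u(p)|\leq c\}.$$
The set $A$ shrinks to $\partial M$ as $c\to1$. Fix $c$ so that $A$ misses $K\cup\Gamma$ and the zeros of $du$, the inequalities \eqref{eq:t} hold on $A$, and
\begin{equation}\label{eq:collar}
\dist_X(p_0,A)>\ell(X)-\ep/2 .
\end{equation}
Then $u:A\to\{c\leq|z|\leq1\}$ is a covering. Lifting radial segments, we join each point of $A$ to $\partial M_c$ by a {\em radial arc}, along which $|du|=\big|d|u|\big|$. These arcs retract $\cM$ onto $M_c$, so $M_c$ is a connected compact surface with smooth boundary.

All the data are now fixed except an integer $n\to\infty$. The constants in the estimates below do not depend on $n$.

\subsubsection{The deformation}

For large $n$ the map $u^nt$ is holomorphic on $\cM$, and it is $O(c^n)$ on $M_c$. Define
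$$s_n=s+\sqrt{2n}\,u^nt+e_n,$$
where the constant $e_n\in\C^2$, $|e_n|\leq c^n$, is chosen so that $s_n$ has no zeros on $\cM$. This is possible because the smooth image of a surface has measure zero in $\C^2$. We have $s_n-s=O(\sqrt n\,c^n)$ on $M_c$, and in particular on $\Gamma$.

By Claim \ref{cl:periods}, $\mathcal P$ maps some finite-dimensional space $\mathcal H$ of holomorphic functions isomorphically onto $(\C^3)^m$. Define $\mathcal P_n$ like $\mathcal P$, with $Q(s_n)\theta$ in place of $\Phi$. Then $\mathcal P_n|_{\mathcal H}\to\mathcal P|_{\mathcal H}$, so for large $n$ these maps have uniformly bounded inverses. The function
$$h_n=1+(\mathcal P_n|_{\mathcal H})^{-1}\big(\mathcal P(1)-\mathcal P_n(1)\big)$$
satisfies $\mathcal P_n(h_n)=\mathcal P(1)$ and $h_n=1+O(\sqrt n\,c^n)$ on all of $\cM$. Thus $\Phi_n=h_n\,Q(s_n)\,\theta$ has the same periods as $\Phi$, and it has no zeros when $n$ is large. Consequently
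$$Y_n(p)=X(p_0)+\re\int_{p_0}^p\Phi_n$$
is a conformal minimal immersion of $\cM$. Moreover $Y_n\to X$ in $C^1(M_c)$, which gives (L1.a) for large $n$.

\subsubsection{The position of the new surface}

On $A$, all error terms will be bounded by a constant times $E_n(|u|)$, where
\begin{equation}\label{eq:error}
E_n(x)=\sqrt n\,x^n+n^{3/2}c^n,\qquad\int_c^1E_n(x)\,dx\longrightarrow0 .
\end{equation}
Since $Q$ is quadratic, on $A$ we have
$$Q(s_n)=Q(s)+2n\,u^{2n}Q(t)+O(\sqrt n\,|u|^n).$$
This is $O(n)$, so multiplication by $h_n$ changes it by $O(n^{3/2}c^n)$. Also, $2n\,u^{2n}Q(t)\,\theta=d(u^{2n}V)-u^{2n}dV$. Therefore
$$\Phi_n=\Phi+d(u^{2n}V)+O\big(E_n(|u|)\big)\,du\qquad\text{on }A .$$
Integrate along radial arcs, starting from $\partial M_c$, where both $Y_n-X$ and $u^{2n}V$ tend to zero. By \eqref{eq:error},
\begin{equation}\label{eq:position}
Y_n-X-\re(u^{2n}V)\longrightarrow0\qquad\text{uniformly on }A .
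\end{equation}
By \eqref{eq:norm}, the vector $\re(u^{2n}V)$ has length $|u|^{2n}\sigma$. This is at most $\sigma$ on $A$, with equality on $\partial M$. Its inner product with $\xi$ is at most $|\langle\xi,V\rangle|$ in absolute value. Hence \eqref{eq:t}, \eqref{eq:position} and the convergence on $M_c$ give (L1.b) and (L1.c) for large $n$.

\subsubsection{The metric of the new surface}

We expand $ds_{Y_n}=|h_n|\,|s_n|^2\,|\theta|$ in the same way. Since $|s_n|^2=|s|^2+2n|u|^{2n}|t|^2+O(\sqrt n\,|u|^n)$ on $A$, we obtain
\begin{equation}\label{eq:metric}
ds_{Y_n}=ds_X+\Big(2n\,|u|^{2n-1}\sigma+O\big(E_n(|u|)\big)\Big)\,|du|\qquad\text{on }A .
\end{equation}
It follows that $ds_{Y_n}\geq\max\{f_n(|u|),0\}\,\big|d|u|\big|$ on $A$, where
$$f_n(x)=2n\,x^{2n-1}\,(\min r-\ep/2)-\cte E_n(x).$$
Along any path in $A$ from $\partial M_c$ to $\partial M$, the function $|u|$ takes every value in $[c,1]$. So the $Y_n$-length of the path is at least $\int_c^1f_n$, and this integral tends to $\min r-\ep/2$.

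Every path from $p_0$ to $\partial M$ ends with such a path. It also begins with a path in $M_c$ from $p_0$ to $A$, and $ds_{Y_n}/ds_X\to1$ uniformly on $M_c$. Adding the two contributions and using \eqref{eq:collar}, we get
$$\liminf_{n\to\infty}\ell(Y_n)\geq\dist_X(p_0,A)+\min r-\ep/2>\ell(X)+\min r-\ep .$$
Thus $Y=Y_n$ satisfies (L1.d) as well when $n$ is large. \qed

\section{Properness Lemma}

Twisting tangentially to the level sets of $\rho$ raises $\rho$ on the boundary and hardly lowers it anywhere.

\begin{lemma}\label{lem:proper}
Let $(\rho,r)$ be an admissible pair on a convex domain $D$, and let $X:\cM\to D$ be a conformal minimal immersion. For every compact set $K\subset M$ and every $\ep>0$ there is a conformal minimal immersion $Y:\cM\to D$ such that:
\begin{enumerate}[\rm (L2.a)]
\item $|Y-X|<\ep$ on $K$;
\item $\rho(Y)>\rho(X)-\ep$ on $\cM$;
\item $\rho(Y)>\rho(X)+\frac12\,r(X)^2$ on $\partial M$;
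\item $|Y-X|<2\,r(X)$ on $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:twist} with $\xi=\nabla\rho(X)$, radius $r(X)$, and a small $\delta>0$ in place of $\ep$. Then $Y(\cM)$ lies in the compact set
$$\{x+v\;:\;x\in X(\cM),\ |v|\leq r(x)+\delta,\ |\langle\nabla\rho(x),v\rangle|\leq\delta\}.$$
By (P3) this set is contained in $D$ for $\delta=0$, and hence for small $\delta$. By (P2) and (L1.c), $\rho(Y)>\rho(X)-\delta+|Y-X|^2$. The four assertions now follow from (L1.a) and (L1.b) when $\delta$ is small.
\end{proof}

\section{Completeness Lemmas}

Now we twist orthogonally to the displacement already made. The gain in intrinsic radius is linear in $r$, while the squared displacement grows only quadratically in $r$.

\begin{lemma}\label{lem:complete}
Let $X:\cM\to\R^3$ be a conformal minimal immersion. For all $\lambda,\ep>0$ there is a conformal minimal immersion $Y:\cM\to\R^3$ with $\ell(Y)>\lambda$ and $|Y-X|<\ep$ on $\cM$.
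\end{lemma}

\begin{proof}
Take an integer $N>8\lambda^2/\ep^2$, and put $r=2\lambda/N$ and $X_0=X$. Obtain $X_{j+1}$ from $X_j$ by Lemma \ref{lem:twist}, with $\xi=X_j-X$, constant radius $r$ and a small error $\delta$. Then $\ell(X_{j+1})>\ell(X_j)+r/2$ and
$$|X_{j+1}-X|^2\leq|X_j-X|^2+2\delta+(r+\delta)^2\leq|X_j-X|^2+2r^2 .$$
So $\ell(X_N)>Nr/2=\lambda$ and $|X_N-X|^2\leq2Nr^2=8\lambda^2/N<\ep^2$.
\end{proof}

The next lemma records the usual passage to the limit.

\begin{lemma}\label{lem:limit}
Let $K\subset M$ be compact and $\ep>0$. Suppose that conformal minimal immersions $X_0,X_1,\ldots$ of $\cM$ with $\ell(X_k)>k$ are chosen successively. Once $X_k$ is known, one can prescribe a compact set $K_k\subset M$ and a number $\ep_k>0$, with $2\ep_0<\ep$ and $\ep_{k}\leq\ep_{k-1}/2$, so that the following holds. If
$$|X_{k+1}-X_k|<\ep_k\quad\text{on }K_k\qquad\text{for all }k\geq0,$$
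then $X_k$ converges on compact sets to a complete conformal minimal immersion $Y:M\to\R^3$ with $|Y-X_0|<\ep$ on $K$.
\end{lemma}

\begin{proof}
The set $B_k=\{p:\dist_{X_k}(p_0,p)\leq k\}$ is a compact subset of $M$. Starting with $K_{-1}=K$, choose $K_k$ with
$$K_{k-1}\cup B_k\cup\{|u|\leq1-2^{-k}\}\subset\intc K_k .$$
By Remark \ref{re:cauchy} we can take $\ep_k$ so small that every harmonic map $Y$ with $|Y-X_k|\leq2\ep_k$ on $K_k$ has $ds_Y\geq\frac12ds_{X_k}$ on $K_{k-1}\cup B_k$. The limit $Y$ exists, is harmonic, and satisfies these conditions for all $k$. So it is an immersion, and it is conformal because the $X_k$ are. A divergent path from $p_0$ leaves each $B_k$, so its $Y$-length is at least $k/2$ for every $k$.
\end{proof}

\section{Combining properness and completeness}

\begin{lemma}\label{lem:both}
Let $(\rho,r)$ be an admissible pair on a convex domain $D$, and let $X:\cM\to D$ be a conformal minimal immersion. For every compact set $K\subset M$ and every $\ep>0$ there is a complete proper conformal minimal immersion $Y:M\to D$ such that:
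\begin{enumerate}[\rm (L5.a)]
\item $|Y-X|<\ep$ on $K$;
\item $\rho(Y)>\rho(X)-\ep$ on $M$;
\item $|Y-X|\leq16\,\Lambda\,\max_{\partial M}r(X)$ on $M$, if $(\rho,r)$ is the pair of Claim \ref{cl:strict}.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p_0\in K$ and $\ep<\dist(X(p_0),\R^3-D)$. Put $X_0=X$. Given $X_k$, take $K_k$ and $\ep_k$ from Lemma \ref{lem:limit} and apply Lemma \ref{lem:proper} with these data. Then apply Lemma \ref{lem:complete} to the result, with $\lambda=k+1$. The conclusions of Lemma \ref{lem:proper} survive small uniform perturbations. So we obtain $X_{k+1}:\cM\to D$ with $\ell(X_{k+1})>k+1$, such that (L2.a)--(L2.d) hold for $X_k$, $X_{k+1}$, $K_k$ and $\ep_k$.

By Lemma \ref{lem:limit}, the limit $Y:M\to\overline D$ is a complete conformal minimal immersion satisfying (L5.a). Since $Y(p_0)\in D$, we have $Y(M)\subset D$. Summing (L2.b) gives
\begin{equation}\label{eq:monotone}
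\rho(Y)\geq\rho(X_k)-2\ep_k\qquad\text{on }M,
\end{equation}
and the case $k=0$ yields (L5.b).

To see that $Y$ is proper, fix $\lambda<\sup_D\rho$. By (P1), there is $\alpha>0$ with $r^2/2\geq\alpha$ on $\{\rho\leq\lambda\}$. By (L2.c), for each $p\in\partial M$ the sequence $\rho(X_k(p))$ is increasing, and it grows by at least $\alpha$ per step until it exceeds $\lambda$. Hence, for every large $k$, we have $\rho(X_k)>\lambda$ on $\partial M$, and so near $\partial M$. Now \eqref{eq:monotone} shows that $\rho(Y(p))\to\sup_D\rho$ as $p\to\partial M$. Since the supremum is not attained, $Y:M\to D$ is proper.

Finally, suppose $r^2=-\rho/(2\Lambda)$. Then (L2.c) reads $r(X_{k+1})^2<(1-\frac1{4\Lambda})\,r(X_k)^2$ on $\partial M$. By (L2.d) and the maximum principle,
$$|X_{k+1}-X_k|\leq2\Big(1-\frac1{8\Lambda}\Big)^k\max_{\partial M}r(X)\qquad\text{on }\cM .$$
Summing over $k$ gives (L5.c).
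\end{proof}

\section{The density theorems}\label{sec:theorems}

In the next three theorems, $W\subset M'$ is the complement of a finite nonempty family of disjoint closed disks with piecewise smooth boundaries, and $\vp:\overline W\to\R^3$ is a conformal minimal immersion. This is the setting of \cite{AFM}, where $W$ is written $M(\Gamma)$. We can approximate $W$, from inside and from outside, by bordered domains $M$ of the same topological type.

\begin{theorem}\label{th:convex}
Let $D\subset\R^3$ be any convex domain and $L\subset D$ a nonempty compact convex set with $\vp(\partial W)\subset D-L$. Let $\mu>0$. For every bordered domain $M\supset\overline W$ lying in a small enough neighborhood of $\overline W$, there is a complete proper conformal minimal immersion $Y:M\to D$ such that:
\begin{enumerate}[\rm (a)]
\item $|Y-\vp|<\mu$ on $\overline W$;
\item $Y(M-W)\subset D-L$.
\end{enumerate}
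\end{theorem}

\begin{proof}
By the convex hull property, $\vp(\overline W)\subset D$. So, if the neighborhood is small, $\vp(\cM)\subset D$ and $S=\vp(\cM-W)$ misses $L$. Apply Lemma \ref{lem:both} to $\vp$ and the pair of Claim \ref{cl:general}, with $K=\overline W$ and $\ep=\min\{\mu,1\}$.
\end{proof}

This contains Theorem 1 and Corollary 1 of \cite{AFM}: in the notation used there, take $D'$ as the domain and the inner parallel body $\overline{D_{-d}}$ as $L$. The next two statements are Theorems 2 and 3 of \cite{AFM}. (The word ``proper'' in the former is a slip, since the immersion is bounded.)

\begin{theorem}\label{th:uniform}
Let $\mu>0$. For every bordered domain $M\supset\overline W$ lying in a small enough neighborhood of $\overline W$, there is a complete conformal minimal immersion $Y:M\to\R^3$ such that:
\begin{enumerate}[\rm (a)]
\item $|Y-\vp|<\mu$ on $M$;
\item the Hausdorff distance between $\vp(\overline W)$ and $\overline{Y(M)}$ is less than $2\mu$.
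\end{enumerate}
\end{theorem}

\begin{proof}
Take the neighborhood so small that $\vp(\cM)$ lies within $\mu/2$ of $\vp(\overline W)$. Use Lemma \ref{lem:limit} with $X_0=\vp$ and $\ep=\mu$. At each step, Lemma \ref{lem:complete} provides $X_{k+1}$ with $\ell(X_{k+1})>k+1$ and $|X_{k+1}-X_k|<\ep_k$ on all of $\cM$. The limit satisfies (a), and (b) follows.
\end{proof}

\begin{theorem}\label{th:strict}
Let $D$ be a strictly convex bounded domain with $\vp(\partial W)\subset\partial D$, and let $\mu>0$. For every bordered domain $M$ that satisfies $\cM\subset W$ and contains a large enough compact subset of $W$, there is a complete proper conformal minimal immersion $Y:M\to D$ with $|Y-\vp|<\mu$ on $M$.
\end{theorem}

\begin{proof}
We have $\vp(\overline W)\subset\overline D$. A supporting plane meets $\overline D$ in a single point, so $\vp(W)\subset D$. For the pair of Claim \ref{cl:strict}, the function $r(\vp)$ tends to zero at $\partial W$. Thus $16\Lambda\,r(\vp)<\mu$ on $\partial M$ when $M$ is large, and (L5.c) gives the result.
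\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\vp:\Sigma\to\R^3$ be a conformal minimal immersion of an open Riemann surface, and exhaust $\Sigma$ by bordered domains $W_k$. If $\vp$ is proper, let $L_k=\{|x|\leq k\}$ and arrange that $\vp^{-1}(L_k)\subset W_k$. Otherwise let $L_k$ be any point outside $\vp(\partial W_k)$. Theorem \ref{th:convex}, with $D=\R^3$, gives proper conformal minimal immersions $Y_k:M_k\to\R^3$ with $|Y_k-\vp|<1/k$ on $W_k$. The $M_k$ are bordered domains, so they are hyperbolic and of finite topology. Since the maps are harmonic, $Y_k\to\vp$ smoothly on compact subsets of $\Sigma$. In the proper case $Y_k(M_k-W_k)$ misses the ball $L_k$, so the surfaces also converge on compact subsets of $\R^3$, with no additional sheets.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $M'$ of the given genus and a nonconstant meromorphic function $F$ on it. Form $W$ by removing one disk for each end, the first of which contains all poles and critical points of $F$ in its interior. Then $(\re F,\operatorname{Im}F,0)$ is a conformal minimal immersion of $\overline W$. Scale and translate it into the given domain, and apply Theorem \ref{th:convex} with $L$ a point off its image.
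\end{proof}

\section{A complete proper minimal surface with uncountably many ends}

\begin{proof}[Proof of Theorem C]
We construct bordered domains $M_0\supset M_1\supset\cdots$ in the Riemann sphere and conformal minimal immersions $X_k:\overline{M_k}\to\R^3$ with $|X_k|^2>k$ on $\partial M_k$. Let $M_0$ be the unit disk, $X_0$ its inclusion in a coordinate plane, $K_{-1}=\emptyset$ and $\ep_{-1}=1$.

Given $M_k$ and $X_k$, remove from $M_k$ a thin open annulus along each boundary curve. This leaves a compact domain $K_k$, and we may assume that $K_{k-1}\subset\intc K_k$ and $|X_k|^2>k$ on $\overline{M_k}-K_k$. Define $M_{k+1}$ by deleting from $M_k$ one closed round disk inside each of these annuli. By Remark \ref{re:cauchy}, there is a positive $\ep_k\leq\ep_{k-1}/2$ such that every harmonic map within $2\ep_k$ of $X_k$ on $K_k$ is an immersion on $K_{k-1}$. Apply Lemma \ref{lem:proper} on $M_{k+1}$, with $D=\R^3$, $\rho=|x|^2$ and $r=2$. It gives $X_{k+1}$ with $|X_{k+1}|^2>k+1$ on $\partial M_{k+1}$ and
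$$|X_{k+1}-X_k|<\ep_k\ \text{ on }K_k,\qquad|X_{k+1}|^2>|X_k|^2-\ep_k\ \text{ on }\overline{M_{k+1}} .$$

The domain $\Omega=\bigcup_kK_k$ lies in every $M_k$, and the $X_k$ converge on it to a conformal minimal immersion $\psi$. On $\Omega-K_k$ we have $|\psi|^2\geq|X_k|^2-2\ep_k>k-1$. Hence $\psi$ is proper, and therefore complete. Finally, $K_{k+1}$ is obtained from $K_k$ by attaching a pair of pants along each boundary curve. So the ends of $\Omega$ correspond to the branches of an infinite binary tree, and they form a Cantor set.
\end{proof}

\end{document}
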